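# Elliptic twins on curves with complex multiplication

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two distinct primes $p,q$ are *twins* for an elliptic curve $E/\mathbb Q$ if $\#E(\mathbb F_p)=\#E(\mathbb F_q)$. Kowalski raised the problem of counting them. For every CM curve over $\mathbb Q$ we prove unconditionally that the number of primes up to $X$ having a twin is of order $X(\log X)^{-1-\delta}(\log\log X)^{-1/2}$, where $\delta=0.086\ldots$ is the multiplication table constant. We also find the order of every moment of the multiplicity function, and bound the number of twin pairs from below by an explicit singular series. The same proof determines the power of $\log\log X$ left open by Granville, Sabuncu and Sedunova for the integers $a^2+p^2$.

## 1. Introduction

For an elliptic curve $E/\mathbb Q$, let
$$M(n)=\#\{p\text{ of good reduction}:\ \#E(\mathbb F_p)=n\}.$$
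A prime $p$ is an *$E$-twin* if $M(\#E(\mathbb F_p))\ge2$. Kowalski [Ko] introduced these notions as an analogue of twin primes, and posed the problem of understanding the number of twins and the size and moments of $M$.

### Previous results

For CM curves, working over a field containing the CM field, Kowalski proved [Ko, Proposition 5.3 and Theorem 5.4]
$$M(n)\ll n^\varepsilon,\qquad \sum_{n\le X}M(n)^t\ll X(\log X)^{2^{t-1}-t-1+\varepsilon}\quad(t=2,3,\dots).$$
He expected the moment bounds to be essentially sharp, on the basis of conjectures about prime values of polynomials. David and Smith [DS] studied $M(n)$ on average over curves. I know of no matching lower bounds for a fixed curve, and of no curve for which the order of the number of twins was known.

A parallel question concerns $r_1(n)=\#\{(a,p):a\ge1,\ p\text{ prime},\ a^2+p^2=n\}$. Put
$$L=\log\log X,\qquad \delta=1-\frac{1+\log\log2}{\log 2}.$$
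Granville, Sabuncu and Sedunova [GSS] proved that
$$\#\{n\le X:r_1(n)\ge1\}=\frac\pi2\frac X{\log X}-\frac{XL^{O(1)}}{(\log X)^{1+\delta}}.$$
They conjectured that the factor $L^{O(1)}$ has order $L^{-1/2}$, and wrote that they believed obtaining the correct power would require new ideas.

### New results

From now on $E/\mathbb Q$ is any CM curve and $X$ is large. Implied constants may depend on $E$ and on fixed parameters. Put
$$\Theta_k=\frac X{\log X}\frac{(L/2)^k}{k!},\qquad T(X)=\frac{X}{(\log X)^{1+\delta}\sqrt L},\qquad t_0=1-\frac{\log\log2}{\log2}=1.528\ldots$$

**Theorem 1.** *Fix $A>0$. Uniformly for integers $2\le m\le(\log X)^A$,*
$$\#\{n\le X:M(n)\ge m\}\asymp\Theta_k,\qquad k=\Big\lfloor\frac{\log(m\log X)}{\log2}\Big\rfloor .$$
*For each fixed $m\geq 2$, this count is $\asymp T(X)$.*

**Corollary 2.** *For each fixed real $t\ge0$,*
$$\sum_{\substack{n\le X\\M(n)\ge2}}M(n)^t\asymp\begin{cases}T(X),&t<t_0,\\ X(\log X)^{2^{t-1}-t-1},&t\ge t_0.\end{cases}\tag{1.1}$$
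*In particular:*

1. *The number of $E$-twins $p\le X$ is $\asymp T(X)$.*
2. *$\operatorname{Li}(X)-\#\{n\le X:M(n)\ge1\}\asymp T(X)$.*
3. *$\sum_{n\le X}M(n)^t\asymp X(\log X)^{2^{t-1}-t-1}$ for every real $t\ge2$.*

For the number of twin pairs we obtain an explicit constant. Let $\mu_W(b)$ be the relative density, among primes split in the CM field, of those with $\#E(\mathbb F_p)\equiv b\pmod W$. Define
$$\mathfrak S_E=\lim_{z\to\infty}\lim_{J\to\infty}\varphi(W)\sum_{b\bmod W}\mu_W(b)^2,\qquad W=\prod_{\ell\le z}\ell^J,$$
where $\ell$ runs over primes.

**Theorem 3.** *The limit $\mathfrak S_E$ exists and is positive, and*
$$\Big(\frac{\mathfrak S_E}8-o(1)\Big)\frac X{\log X}\le\#\{(p,q):p\ne q,\ \#E(\mathbb F_p)=\#E(\mathbb F_q)\le X\}\ll\frac X{\log X}.$$

**Theorem 4.** *We have $\log\max_{n\le X}M(n)\asymp\log X/\log\log X$.*

**Theorem 5.** *Theorem 1 and (1.1) hold with $r_1$ in place of $M$. In particular,*
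$$\frac\pi2\frac X{\log X}-\#\{n\le X:r_1(n)\ge1\}\asymp T(X).$$

These results settle the order-of-magnitude form of the elliptic twin problem for CM curves over $\mathbb Q$. We expect the lower bound in Theorem 3 to be an asymptotic equality, but do not prove this. Curves without CM are not treated.

### Method and credit

We count single primes whose group order has unusually many prime factors. There are too few possible orders of this kind, so coincidences are forced.

The input is the distribution of the condition $d\mid\#E(\mathbb F_p)$. We obtain it from Lee's idea [Lee], introduced to find almost-prime orders of $y^2=x^3-x$: separate the rational factor of an ideal modulus, and treat large rational factors by lattice counting. Theorem 1 could be proved with any positive level of distribution. The constant in Theorem 3 uses the full level $1/2$ that this idea gives.

Extracting the largest prime factor before sieving follows Sabuncu [Sa] and [GSS]. The new step in Section 4 is to average the singular series, with the number of prime factors fixed, at the cost of only a constant.

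Gou [Go] obtained sharp moments for $p^2+q^2$, using mixed moments for lower bounds and the smoothness of the cofactor for upper bounds. Both devices appear below. He also anticipated the integer moments $t\ge3$ of $r_1$. Divisor sums over CM group orders were studied by Pollack [Po]. Theorem 4 adapts a pigeonhole argument of Prachar [Pr].

## 2. Notation and tools

Let $K$ be an imaginary quadratic field of class number one. Write $\mathcal O$ for its ring of integers, $D_K$ for its discriminant, $\chi$ for its character, $N$ for the norm and $w$ for the number of units. Put $\Phi(\mathfrak a)=|(\mathcal O/\mathfrak a)^\times|$. Let $r(n)$ be the number of ideals of norm $n$, and call $n$ a *norm* if $r(n)>0$.

Fix a positive multiple $F$ of $6D_K$. Let $\mathcal P$ be the set of split primes not dividing $F$, and $\mathcal D$ the set of squarefree products of such primes. **We write $\omega(n)$ for the number of primes of $\mathcal P$ dividing $n$.** We treat two functions $R$ together.

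**Case E.** Here $K$ is the CM field of $E$, and $F$ is also divisible by the conductor of $E$. Put
$$R(n)=\#\{p\in\mathcal P:\#E(\mathbb F_p)=n\}.$$
Deuring's theory [Si, Chapter II] gives a conjugation-stable subgroup $H\subset(\mathcal O/F)^\times$, complementary to the units, with the following property. Each $p\in\mathcal P$ is the norm of exactly two elements $\pi,\bar\pi$ that reduce into $H$, and
$$\#E(\mathbb F_p)=N(\pi-1).$$
Explicitly, $H$ is the kernel of $\alpha\mapsto\psi((\alpha))/\alpha$, where $\psi$ is the Hecke character of $E$. For inert $p\nmid F$ the group order is $p+1$. Hence, for all large $n$,
$$M(n)=R(n)+I(n),\qquad I(n)=\mathbf 1_{n-1\text{ is an inert prime}}.\tag{2.1}$$

**Case S.** Here $K=\mathbb Q(i)$ and $R=r_1$.

In both cases $R(n)\le wr(n)\le w\tau(n)$, where $\tau$ is the divisor function. We use the standard bound $\sum_{n\le X}\tau(n)^t\ll X(\log X)^{2^t}$. Since $2^{\omega(n)}\le\tau(n)$, it gives
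$$\sum_{n\le X,\ \omega(n)>AL}\tau(n)\ll X(\log X)^{4-A\log2}.\tag{2.2}$$
Put $\lambda_k=2^k/\log X$. For fixed $t,A$ and $0\le k\le AL$,
$$\Theta_k\lambda_k^t=\frac X{(\log X)^{t+1}}\frac{(2^{t-1}L)^k}{k!}\ge\frac X{(\log X)^{O(1)}}.\tag{2.3}$$

**Bombieri–Vinogradov for $K$** (Huxley [Hu]). Let $h(\mathfrak q)$ be the ray class number, and let $\pi_K(X;\mathfrak q,C)$ count prime ideals of norm at most $X$ in the ray class $C$. For every $A$ there is $B$ such that
$$\sum_{N\mathfrak q\le\sqrt X/(\log X)^B}\frac{h(\mathfrak q)}{\Phi(\mathfrak q)}\max_C\Big|\pi_K(X;\mathfrak q,C)-\frac{\operatorname{Li}(X)}{h(\mathfrak q)}\Big|\ll\frac X{(\log X)^A}.\tag{2.4}$$
If $F\mid\mathfrak q$, the units are distinct modulo $\mathfrak q$, so $h(\mathfrak q)=\Phi(\mathfrak q)/w$.

**The fundamental lemma** [Kou, Theorem 18.11]. Suppose a nonnegative sequence has mass $g(d)Y+e_d$ on the multiples of $d$, where $g$ is a multiplicative density of bounded sieve dimension. Sifting by a set of primes $\ell\le z$ leaves mass
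$$(1+O(e^{-u}))\,Y\prod_\ell(1-g(\ell))+O\Big(\sum_{d\le z^u}|e_d|\Big)\qquad(u\ge1),$$
where $d$ runs over squarefree products of sifting primes.

**Lemma 6.** *Let $P_1,\dots,P_s$ be nonconstant integer polynomials of degree at most $2$ in the two coordinates of $v\in\mathcal O$. Let $0\le s'\le s$ and $\Delta\ge1$ be integers. Suppose that $P_1\cdots P_s$ has $(s+s'\chi(\ell))\ell+O_s(1)$ zeros in $\mathcal O/\ell$ for every prime $\ell\nmid\Delta$. Then for $V\ge2$, uniformly in the coefficients,*
$$\#\{v:Nv\le V,\ \text{all }|P_i(v)|\text{ prime}\}\ll_s\frac V{(\log V)^s}\prod_{\ell\mid\Delta}\Big(1+\frac{2s}\ell\Big).$$

*Proof.* Put $z=V^{1/10}$. Each $P_i$ takes any given value at $O(\sqrt V)$ points of the disc, so only $O(z\sqrt V)$ points have some $|P_i(v)|\le z$.

Sift by the primes $\ell_0<\ell\le z$ not dividing $\Delta$, with $\ell_0$ large in terms of $s$, and take $u=1$. A class modulo $d$ contains $\kappa V/d^2+O(\sqrt V)$ points of the disc, where $\kappa=2\pi/\sqrt{|D_K|}$. The remainders therefore total $O(z^3\sqrt V)$. Mertens' theorem and the convergence of $\sum\chi(\ell)/\ell$ bound the main term as claimed. ∎

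We record two applications. Modulo $\ell\nmid F$, the polynomials $N(v+1)$ and $Nv-1$ have $(1+\chi(\ell))\ell+O(1)$ and $\ell+O(1)$ zeros respectively, with one in common. So in Case E,
$$\sum_{n\le X}R(n)I(n)\ll X/(\log X)^2.\tag{2.5}$$
Taking the polynomial $N(\rho_0+\ell v)$ and $\Delta=F\ell$ gives, for $V\ge\ell^4$,
$$\#\{\rho\equiv\rho_0\ (\mathrm{mod}\ \ell):N\rho\le V,\ N\rho\text{ prime}\}\ll\frac V{\ell^2\log V}.\tag{2.6}$$

## 3. Divisibility of group orders at level 1/2

The next lemma carries Lee's transfer over to all our fields, with an added congruence condition. In Case E, define a multiplicative function on $\mathcal D$ by
$$g(\ell)=\frac2{\ell-1}-\frac1{(\ell-1)^2}.$$

**Lemma 7.** *Fix a multiple $W$ of $F$ and a class $x\in(\mathcal O/W)^\times$. Put*
$$e_d=\#\{\pi\equiv x\ (\mathrm{mod}\ W):N\pi\text{ prime},\ N(\pi-1)\le X,\ d\mid N(\pi-1)\}-g(d)\frac{w\operatorname{Li}(X)}{\Phi(W)}.$$
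*For every $A$ there is $B$ such that, with $D=\sqrt X/(\log X)^B$,*
$$\sum_{d\le D,\ d\in\mathcal D,\ (d,W)=1}\tau(d)|e_d|\ll X/(\log X)^A.$$

*Proof.* Inclusion–exclusion over the two primes above each $\ell\mid d$ gives
$$\mathbf 1_{d\mid N\alpha}=\sum_{c\mid d}\mu(c)\sum_{N\mathfrak b=d/c}\mathbf 1_{c\mathfrak b\mid\alpha}.\tag{3.1}$$
Replacing the last indicator by $1/\Phi(c\mathfrak b)$ gives $g(d)$. Hence $e_d=\sum_{c,\mathfrak b}\mu(c)e(c\mathfrak b)$, where
$$e(\mathfrak a)=\#\{\pi\equiv x\ (\mathrm{mod}\ W):N\pi\text{ prime},\ N(\pi-1)\le X,\ \mathfrak a\mid\pi-1\}-\frac{w\operatorname{Li}(X)}{\Phi(W\mathfrak a)}.$$
The ideals $c\mathfrak b$ that occur are distinct. Put $Z=(\log X)^{A+3}$.

If $c\le Z$, then $N(c\mathfrak b)=cd\le ZD$, and we apply (2.4) to the moduli $Wc\mathfrak b$. Removing prime ideals of degree two, and changing the cutoff from $N\pi$ to $N(\pi-1)$, costs $O(\sqrt X)$ for each of $O(ZD)$ moduli. For large $B$ the total is $O(X/(\log X)^A)$.

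If $c>Z$, we use that an ideal $\mathfrak a$ contains $O(X/N\mathfrak a)$ nonzero elements of norm at most $X$. Both terms of $e(c\mathfrak b)$ are then $\ll X\log X/(c^2N\mathfrak b)$. These moduli contribute
$$\ll X\log X\sum_{c>Z}c^{-2}\sum_{n\le D}\frac{\tau(n)}n\ll\frac{X(\log X)^3}Z.$$

This proves the lemma, for every $A$, without the weight $\tau(d)$. Finally, $d\mid N\alpha$ forces $\alpha$ into one of the $\tau(d)$ ideals of norm $d$, and $g(d)\le\tau(d)^2/d$. Thus $e_d\ll\tau(d)^2X/d$, and the weight is restored by
$$\Big(\sum\tau(d)|e_d|\Big)^2\ll\Big(\sum|e_d|\Big)\,X\sum_{d\le X}\frac{\tau(d)^4}d.\qquad∎$$

In both cases we now have, for every $A$,
$$\sum_{d\in\mathcal D,\ d\le X^{1/3}}\tau(d)\Big|\sum_{n\le X,\ d\mid n}R(n)-g(d)Y\Big|\ll\frac X{(\log X)^A},\tag{3.2}$$
where $Y\asymp X/\log X$, $g(\ell)=2/\ell+O(\ell^{-2})$ and $2/\ell\le g(\ell)\le1/2$.

In Case E, take $Y=\frac12\operatorname{Li}(X)$ and sum Lemma 7 over $x\in H$. In Case S, take $g(\ell)=2/\ell$ and
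$$Y=\sum_{n\le X}r_1(n)=\frac\pi2\frac X{\log X}+O\Big(\frac{XL}{(\log X)^2}\Big),\tag{3.3}$$
an estimate proved in [GSS, §4]. For $p\nmid d$, the congruence $a^2\equiv-p^2\pmod d$ has $\tau(d)$ solutions. Each $p\mid d$ contributes $O(\sqrt X)$. So each remainder is $O(\tau(d)\sqrt X)$, which suffices.

## 4. An upper bound with the number of prime factors fixed

Write $(x)_t=x(x-1)\cdots(x-t+1)$, with $(x)_0=1$.

**Proposition 8.** *Fix an integer $t\ge0$ and $A\ge1$, and put $C=2t+2$. For $0\le k\le AL$,*
$$\sum_{\substack{n\le X,\ r(n)>0\\\omega(n)=k}}(R(n))_t\ll\Theta_k\lambda_k^t\,\big(1+L^C(2/3)^k\big).$$

*Proof.* **Step 1: the largest prime factor.** Let $q$ be the largest prime factor of $n$. The number of $n\le X$ with $q\le X^{1/L^2}$ is $O(Xe^{-L^2/2})$ by [Te, Theorem III.5.1]. The number of the others with $q^2\mid n$ is $O(X^{1-1/L^2})$. By Cauchy–Schwarz, the divisor moments and (2.3), both sets may be discarded.

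Now $n=n_0q$, where $q\in\mathcal P$ and $n_0$ is a norm with $\omega(n_0)=j:=k-1$. Choose $v\in\mathcal O$ of norm $q$. Each object counted by $R(n)$ gives a conjugate pair of elements of norm $n$: these are $\pi-1,\bar\pi-1$ in Case E and $a\pm ip$ in Case S. One element of the pair is divisible by $v$. So $t$ distinct objects give, and are determined by, elements $u_1v,\dots,u_tv$ with $Nu_i=n_0$. Moreover:

- in Case E, the $u_i$ are distinct and each $N(u_iv+1)$ is prime;
- in Case S, the $u_i$ are distinct up to sign and each $|\operatorname{Im}(u_iv)|$ is prime.

Call any $\mathbf u=(n_0;u_1,\dots,u_t)$, with $n_0$ a norm and all $Nu_i=n_0$, a *configuration*. Let $\Delta(\mathbf u)$ be $Fn_0$ times the product of the nonzero numbers among $N(u_i\pm u_{i'})$, $i<i'$.

**Step 2: sieving $v$.** Fix $\mathbf u$ as in Step 1. Apply Lemma 6 to $Nv$ and the $t$ polynomials above, with $s=t+1$. To check its hypothesis, let $\ell\nmid\Delta(\mathbf u)$.

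In Case E, the residues $0,-1/u_1,\dots,-1/u_t$ are distinct modulo each prime above $\ell$. The hypothesis therefore holds with $s'=s$.

In Case S, the lines $\operatorname{Im}(u_iv)=0$ are distinct modulo $\ell$, because
$$4\operatorname{Im}(u_i\bar u_{i'})^2=N(u_i-u_{i'})N(u_i+u_{i'}).$$
The $i$th line is spanned by $\bar u_i$, so it is not contained in $Nv=0$. The hypothesis holds with $s'=1$.

Ordering the primes dividing $\Delta=\Delta(\mathbf u)$, we have
$$\prod_{\ell\mid\Delta}\Big(1+\frac C\ell\Big)=1+\sum_{\ell\mid\Delta}\frac C\ell\prod_{\ell'\mid\Delta,\ \ell'<\ell}\Big(1+\frac C{\ell'}\Big)\ll1+\sum_{\ell\mid\Delta}\frac{(\log\ell)^C}\ell.$$
Since $\log\Delta\ll\log X$, the primes $\ell>(\log X)^2$ contribute $O(1)$. The product is therefore
$$\ll S(\mathbf u):=1+\sum_{\substack{\ell\le(\log X)^2\\ \ell\mid\Delta(\mathbf u),\ \ell\nmid F}}\frac{(\log\ell)^C}\ell.$$

Define the integer $1\le\sigma\le L^2$ by $X^{1/(\sigma+1)}<X/n_0\le X^{1/\sigma}$. Put $y=X^{1/\sigma}$ and $\eta=1/\log y$. Every prime factor of $n_0$ is less than $q\le y$. Also $n_0^\eta\ge e^{\sigma-1}$. So the sum to be estimated is
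$$\ll\frac X{(\log X)^{t+1}}\sum_{\sigma\le L^2}\sigma^{t+1}e^{-\sigma}\sum_{\mathbf u}n_0^{\eta-1}S(\mathbf u).\tag{4.1}$$
We extend the inner sum to all configurations with $\omega(n_0)=j$ and all prime factors of $n_0$ at most $y$. We call $n_0^{\eta-1}$ the *weight* of $\mathbf u$.

**Step 3: the total weight.** Up to $w^t$ choices of units, a configuration is specified prime by prime. A power $p^a\,\|\,n_0$ with $p\in\mathcal P$ allows $(a+1)^t$ choices. Since $p^\eta=1+O(\eta\log p)$ for $p\le y$,
$$B:=\sum_{p\in\mathcal P,\ p\le y}\ \sum_{a\ge1}(a+1)^tp^{a(\eta-1)}=2^{t-1}(L-\log\sigma)+O(1).$$
Inert primes occur in $n_0$ only to even powers, and $\eta\le1/4$. So the primes outside $\mathcal P$ contribute a bounded Euler product. The total weight is thus $\ll B^j/j!$.

**Step 4: the weight of $\ell\mid\Delta(\mathbf u)$.** We claim that for $\ell\le(\log X)^2$ with $\ell\nmid F$, the configurations with $\ell\mid\Delta(\mathbf u)$ have weight
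$$\ll\Big(\frac1\ell+\Big(\frac23\Big)^j\Big)\frac{B^j}{j!}.\tag{4.2}$$

Those with $\ell\mid n_0$ have weight $\ll\ell^{-1}jB^{j-1}/j!$ if $\ell$ splits, and $\ll\ell^{-3/2}B^j/j!$ if $\ell$ is inert. Both bounds suffice, as $j\ll B$. By symmetry it remains to treat
$$\ell\nmid n_0,\qquad\ell\mid N(u_1\pm u_2),\tag{4.3}$$
with $t\ge2$ and a fixed sign.

Call $p\in\mathcal P$ *separating* for $\mathbf u$ if $p>(\log X)^8$, $p\,\|\,n_0$, and $u_1,u_2$ are divisible by different primes above $p$. The separating choices contribute
$$B_1=2^{t-1}\sum_{p\in\mathcal P,\ (\log X)^8<p\le y}p^{\eta-1}=(\tfrac12+o(1))B$$
to $B$. Put $B_2=B-B_1$. As in Step 3, the configurations with exactly $h$ separating primes and $h'$ other primes of $\mathcal P$ have weight
$$\ll\frac{B_1^hB_2^{h'}}{h!\,h'!}.\tag{4.4}$$
In particular, those with no separating prime have weight $\ll(2/3)^jB^j/j!$.

Suppose $\mathbf u$ satisfies (4.3) and has $h\ge1$ separating primes. Mark one of them and write it as $\rho\bar\rho$ with $\rho\mid u_1$. Divide each $u_i$ by whichever of $\rho,\bar\rho$ divides it. This gives a configuration $\mathbf u'$ with $h-1$ separating primes. The pair $(\mathbf u',\rho)$ determines the marked configuration up to $2^{t-2}$ choices, and
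$$N(u_1'\rho\pm u_2'\bar\rho)\equiv0\pmod\ell.$$

The left side is a quadratic form in the coordinates of $\rho$. It is nonzero modulo $\ell$: the change of variables to $\rho,\bar\rho$ is invertible over $\mathcal O/\ell$, and the coefficient $\pm u_1'\bar u_2'$ of $\rho^2$ is a unit there. So, given $\mathbf u'$, the element $\rho$ lies in at most $2\ell$ classes modulo $\ell$. By (2.6) and dyadic summation,
$$\sum_\rho(N\rho)^{\eta-1}\ll L/\ell\ll B_1/\ell.$$
Each $\mathbf u$ has $h$ markings. By (4.4), the weight in question is
$$\ll\frac1h\cdot\frac{B_1}\ell\cdot\frac{B_1^{h-1}B_2^{j-h}}{(h-1)!\,(j-h)!}.$$
Summing over $h$ by the binomial theorem proves (4.2).

**Step 5: conclusion.** Steps 3 and 4 give
$$\sum_{\mathbf u}n_0^{\eta-1}S(\mathbf u)\ll\frac{B^j}{j!}\big(1+L^C(2/3)^j\big).$$
Since $B\le2^{t-1}L+O(1)$ and $j+1=k\le AL$, we have $B^j/j!\ll(2^{t-1}L)^k/k!$. The sum over $\sigma$ in (4.1) converges, and (2.3) completes the proof. ∎

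## 5. A lower bound for the first moment

**Proposition 9.** *For each $A\ge1$ there is $C_1$ such that, for $L\le k\le AL$,*
$$\sum_{\substack{n\le X\\k\le\omega(n)\le k+C_1}}R(n)\gg\Theta_k\lambda_k.$$

*Proof.* Let $y=X^\theta$, with $\theta>0$ small in terms of $A$. Let $\mathcal A$ consist of the $a\in\mathcal D$ with $a\le X^{1/6}$ that have exactly $k$ prime factors, all at most $y$.

For $a\in\mathcal A$, sift the multiples $n\le X$ of $a$, weighted by $R(n)$, by the primes $\ell\in\mathcal P$ with $\ell\le y$ and $\ell\nmid a$. A surviving $n$ determines $a$ and satisfies $k\le\omega(n)\le k+1/\theta$. So we take $C_1=1/\theta$.

Apply the fundamental lemma with $y^u=X^{1/6}$. For small $\theta$, the main term is $\gg g(a)Y/\log X$, uniformly in $a$. The remainder at a modulus $d\le X^{1/3}$ occurs for at most $\tau(d)$ values of $a$. So the remainders are negligible by (3.2) and (2.3). It remains to show that
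$$\sum_{a\in\mathcal A}g(a)\gg L^k/k!.$$

Choose $k$ primes independently from $\mathcal P\cap(\ell_0,y]$, giving $\ell$ probability $2/(B\ell)$. The normalizing constant is $B=L+O(1)$. The probability of a repeated prime is $O(A^2/\ell_0)$, which is at most $1/4$ for a large fixed $\ell_0$.

The expected logarithm of the product is $(k/B)(\log y+O(1))\le2A\theta\log X$. By Markov's inequality, the product exceeds $X^{1/6}$ with probability at most $12A\theta\le1/4$. Thus it lies in $\mathcal A$ with probability at least $1/2$, and
$$\sum_{a\in\mathcal A}g(a)\ge\sum_{a\in\mathcal A}\frac{2^k}a\ge\frac{B^k}{2\,k!}\gg\frac{L^k}{k!}.\qquad∎$$

## 6. Proofs of Theorems 1 and 5 and Corollary 2

Let $m,k$ be as in Theorem 1. Then $m/2<\lambda_k\le m$ and $L\le k\ll L$. We first prove, in both cases, that
$$\#\{n\le X:R(n)\ge m\}\asymp\Theta_k.\tag{6.1}$$

**Upper bound.** For $j\ge k$ we have $\Theta_{j+1}\le\Theta_j/2$. Proposition 8 with $t=0$, together with (2.2) and (2.3), shows that only $O(\Theta_k)$ norms $n\le X$ have $\omega(n)\ge k$.

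For the remaining $n$, choose a bounded integer $t\le m$ with $k\le\frac34\,2^{t-1}L$. If $k\le3L/2$, then $t=2$ works. Otherwise $m\ge(\log X)^{0.03}$, and a large fixed $t=t(A)$ works. By (2.3), $\Theta_j\lambda_j^t\le(3/4)^{k-j}\Theta_k\lambda_k^t$ for $j\le k$. By Proposition 8, the number of $n$ with $R(n)\ge m$ and $\omega(n)<k$ is
$$\ll\frac{\Theta_k\lambda_k^t}{(m)_t}\sum_{j<k}\Big(\frac34\Big)^{k-j}\Big(1+L^C\Big(\frac23\Big)^j\Big)\ll\Theta_k\Big(1+L^C\Big(\frac34\Big)^k\Big)\ll\Theta_k.$$

**Lower bound.** Put $k'=k+h$, where $h$ is a constant to be chosen. For large $X$ we have $k'\le2(A+1)L$. Let $\mathcal N$ be the set of norms $n\le X$ with $k'\le\omega(n)\le k'+C_1$. Propositions 8 and 9 give, with constants independent of $h$,
$$|\mathcal N|\le c_1\Theta_{k'},\qquad\sum_{\mathcal N}R(n)\ge c_2\Theta_{k'}\lambda_{k'},\qquad\sum_{\mathcal N}R(n)^2\le c_3\Theta_{k'}\lambda_{k'}^2.$$
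Choose $h$ with $2^hc_2\ge4c_1$. As $\lambda_{k'}>2^{h-1}m$, the $n\in\mathcal N$ with $R(n)<m$ contribute at most half of the middle sum. By Cauchy–Schwarz, the number of the others is at least $c_2^2\Theta_{k'}/(4c_3)\gg\Theta_k$. This proves (6.1).

For fixed $m$ we have $k=L/\log2+O(1)$, and Stirling's formula gives
$$\Theta_k\asymp\frac X{(\log X)^2}\frac{(eL/k)^k}{\sqrt L}\asymp T(X).$$

**From $R$ to $M$.** The lower bound carries over because $M\ge R$. For $m\ge3$, the upper bound follows from (2.1) and (6.1) at $m-1$, which changes $k$ by at most one. For $m=2$, the additional $n$ have $R(n)=I(n)=1$, and (2.5) bounds their number by $o(T(X))$. This proves Theorem 1 and its analogue for $r_1$.

**Moments.** The case $t=0$ of (1.1) has just been proved. For $t>0$, the left side of (1.1) is
$$\asymp\sum_{i\ge1}2^{it}\,\#\{n\le X:M(n)\ge2^i\}.$$
The terms with $2^i>(\log X)^A$ total $\ll(\log X)^{-A}\sum_{n\le X}\tau(n)^{t+1}$, which is negligible for large $A$. Put $k_0=\lfloor L/\log2\rfloor$. By Theorem 1, the other terms total
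$$\asymp\frac X{(\log X)^{t+1}}\sum_{k_0<k\le k_0+AL/\log2}\frac{(2^{t-1}L)^k}{k!}.$$

If $t<t_0$, then $2^{t-1}<1/\log2$. The terms decay geometrically, and the first gives $T(X)$. If $t\ge t_0$ and $A$ is large, the range carries a positive proportion of the Poisson distribution with mean $2^{t-1}L$. The inner sum is then $\asymp(\log X)^{2^{t-1}}$. This proves (1.1), and the same argument applies to $r_1$.

Part 1 of Corollary 2 is the case $t=1$, since $\#E(\mathbb F_p)=p+O(\sqrt p)$. The same bound gives $\sum_{n\le X}M(n)=\operatorname{Li}(X)+O(X/(\log X)^2)$. Part 3 follows, because $2^{t-1}-t-1\ge-1$ for $t\ge2$. Part 2 follows from
$$\sum_{n\le X}M(n)-\#\{n\le X:M(n)\ge1\}=\sum_{n\le X,\ M(n)\ge2}(M(n)-1)\asymp T(X).$$
The same identity for $r_1$, with (3.3), completes Theorem 5. ∎

## 7. Proof of Theorem 3

The upper bound is contained in Corollary 2. For the lower bound, work in Case E and take $W=\prod_{\ell\le z}\ell^J$ divisible by $F$. Call a class $b\bmod W$ *regular* if $\ell^J\nmid b$ for every $\ell\le z$.

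### The singular series

Let $\nu_\ell(n)$ be the density on $\mathbb Z_\ell$ of $N\alpha$, for $\alpha$ uniform in $\mathcal O\otimes\mathbb Z_\ell$. Decomposing by valuations gives
$$\nu_\ell(n)=\Big(1-\frac{\chi(\ell)}\ell\Big)r(\ell^{v_\ell(n)})\quad(\ell\nmid D_K),\qquad\nu_\ell(n)\in\{0,2\}\quad(\ell\mid D_K).\tag{7.1}$$
Here we use that the norm on local units is surjective in the first case and has image of index two in the second. Since $K$ has class number one, exactly one prime divides $D_K$.

Let $x$ be uniform in the preimage of $H$ in $\prod_{\ell\le z}(\mathcal O\otimes\mathbb Z_\ell)^\times$. By (7.1), $N(x-1)$ has a density $f\ll_z\prod_{\ell\le z}(v_\ell(n)+1)$, which is square integrable. By the prime ideal theorem for ray classes, $\mu_W(b)$ is the integral of $f$ over the class $b$. Martingale convergence gives
$$\lim_{J\to\infty}W\sum_b\mu_W(b)^2=\int f^2.$$
The limit is unchanged if we sum only over regular $b$. Indeed, the other classes contribute at most the integral of $f^2$ over a set whose measure tends to zero.

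The density $f$ is the product of one factor for all the primes dividing $F$ and a factor $f_\ell$ for each other $\ell\le z$. To compute $f_\ell$, remove the $\alpha$ for which $\alpha+1$ is not a unit. This gives
$$f_\ell(n)=\begin{cases}\dfrac{\nu_\ell(n)-2/\ell+\mathbf 1_{n\equiv1\ (\ell)}/\ell}{(1-1/\ell)^2},&\ell\text{ split},\\[3mm]\dfrac{\nu_\ell(n)-\mathbf 1_{n\equiv1\ (\ell)}/\ell}{1-1/\ell^2},&\ell\text{ inert}.\end{cases}$$
In both cases $\int f_\ell^2=1+1/\ell+O(\ell^{-2})$. So $\prod_\ell(1-1/\ell)\int f_\ell^2$ converges absolutely, and $\mathfrak S_E$ exists and is positive.

### A mixed moment

Fix $z$, $J$ and a regular $b$ with $\mu_W(b)>0$. Below, $\varepsilon_z$ denotes quantities independent of $J,b,X$ that tend to $0$ as $z\to\infty$. Sums marked $\sum'$ run over norms $n\le X$ with $n\equiv b\pmod W$. The variable $d$ runs over squarefree products of split primes exceeding $z$.

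Let $n^*$ be the largest such $d$ dividing $n$, and put $\xi(n)=\tau(n^*)$. Let $\gamma$ be either $g$ or the multiplicative function $g_0$ with $g_0(\ell)=2/\ell-1/\ell^2$. The standard mean value theorem for multiplicative functions gives, as $D\to\infty$,
$$\frac1{\log D}\sum_{d\le D}\gamma(d)\longrightarrow\prod_\ell\Big(1-\frac1\ell\Big)\big(1+\gamma(\ell)\mathbf 1_{\ell>z,\ \ell\text{ split}}\big)=(1+\varepsilon_z)\frac{\varphi(W)}W.\tag{7.2}$$

Take $D=\sqrt X/(\log X)^B$ with $B$ large. If $n^*>D^2$, pairing $d$ with $n^*/d$ gives
$$\xi(n)\ge2\,\#\{d\mid n:d\le D\}.$$
The other $n$ are negligible, because bounding by an Euler product gives
$$\sum_{n\le X,\ n^*\le D^2}r(n)\xi(n)\le D^{1/2}X^{3/4}\sum_{n\le X}\frac{r(n)\xi(n)}{(n^*)^{1/4}n^{3/4}}\ll_zX(\log X)^{2-B/2}.$$

There are $\mu_W(b)\Phi(W)/w$ classes $x\in(\mathcal O/W)^\times$ that reduce into $H$ and satisfy $N(x-1)\equiv b$. Apply Lemma 7 to each, recalling that each prime $p$ gives two elements $\pi$. Since $\log D\sim\frac12\log X$, we obtain
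$$\sum\nolimits'R(n)\xi(n)\ge\mu_W(b)\operatorname{Li}(X)\sum_{d\le D}g(d)-o(X)=\Big(\frac12+\varepsilon_z+o(1)\Big)\mu_W(b)\frac{\varphi(W)}WX.\tag{7.3}$$

### The second moment of $\xi$

Put $r_b=r(\gcd(b,W))$, which is positive since $b$ is regular and $\mu_W(b)>0$. Every norm $n\equiv b\pmod W$ satisfies $r(n)\ge r_b\xi(n)$. Also $\xi(n)\le2\#\{d\mid n:d\le\sqrt X\}$. Therefore
$$\sum\nolimits'\xi(n)^2\le\frac2{wr_b}\sum_{d\le\sqrt X}\#\{\alpha:N\alpha\le X,\ N\alpha\equiv b\ (\mathrm{mod}\ W),\ d\mid N\alpha\}.$$
Let $\nu(b)$ be the proportion of $\alpha\bmod W$ with $N\alpha\equiv b$. By (3.1) and lattice counting, the last cardinality is
$$\kappa\,\nu(b)g_0(d)X+O_W\big(\tau(d)^2\sqrt{X/d}\big).$$
The errors total $O(X^{4/5})$. The class number formula gives $\kappa/w=\prod_\ell(1-\chi(\ell)/\ell)^{-1}$, and (7.1) gives
$$\nu(b)\le\frac{2r_b}W\prod_{\ell\le z}\Big(1-\frac{\chi(\ell)}\ell\Big).$$
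Combining these facts with (7.2), we find
$$\sum\nolimits'\xi(n)^2\le(2+\varepsilon_z+o(1))\frac{\varphi(W)}{W^2}X\log X.\tag{7.4}$$

### Removing the diagonal

We have $\xi(n)\le2^{\omega(n)}$. Proposition 8 with $t=1$, the bound (2.2) and the usual Poisson tail bounds give
$$\sum_{\substack{n\le X\\\omega(n)<3L/2}}R(n)\xi(n)\ll\frac{XL^4}{(\log X)^2}\sum_{k<3L/2}\frac{(2L)^k}{k!}=o(X)$$
and
$$\sum_{\substack{n\le X\\\omega(n)\ge3L/2}}R(n)\ll\frac X{(\log X)^2}\Big(1+\sum_{k\ge3L/2}\frac{L^k}{k!}\Big)=o\Big(\frac X{\log X}\Big).$$
So (7.3) remains true when restricted to $\omega(n)\ge3L/2$. Apply Cauchy–Schwarz on that range, use (7.4), and subtract the diagonal. This gives
$$\sum\nolimits'R(n)(R(n)-1)\ge\Big(\frac18+\varepsilon_z+o(1)\Big)\varphi(W)\mu_W(b)^2\frac X{\log X}.$$
Sum over regular $b$. Then let $X$, $J$ and $z$ tend to infinity, in that order. Since $M\ge R$, the theorem follows. ∎

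## 8. Proof of Theorem 4

The upper bound follows from $M(n)\ll\tau(n)$.

For the lower bound we use the following case of [TZ, Theorem 1.4]. There is $c=c(K)$ such that, for $x\ge(2N\mathfrak q)^c$, each ray class $\mathcal C$ modulo $\mathfrak q$ is the Artin class of at least
$$\frac{\operatorname{Li}(x)-\chi_1(\mathcal C)\operatorname{Li}(x^{\beta_1})}{2h(\mathfrak q)}$$
prime ideals of norm at most $x$. Here $\chi_1$ is the possible exceptional real character modulo $\mathfrak q$, and $\beta_1<1$ is the exceptional zero of its $L$-function. That term is omitted if there is no such zero.

Let $Q$ be the product of the first $k$ primes of $\mathcal P$. Take $\mathfrak q=(FQ)$ and $x=Q^{C}$, with $C\ge3$ large and fixed. There are $2^k$ ideals $\mathfrak u$ of norm $Q$. For each, the ray classes that become trivial modulo $F\mathfrak u$ form a subgroup $G_{\mathfrak u}$ of index $O(Q)$.

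If the conductor of $\chi_1$ divides $F$, then $\chi_1$ lies in a fixed finite set and $\beta_1$ is bounded away from $1$. In that case, or if $\chi_1$ does not exist, every class contains $\gg\operatorname{Li}(x)/h(\mathfrak q)$ primes. Otherwise the conductor has a prime ideal factor dividing $Q$, and half of the $\mathfrak u$ are coprime to that factor. For these $\mathfrak u$, the character $\chi_1$ equals $-1$ on half of $G_{\mathfrak u}$.

Discard the $O(\sqrt x)$ prime ideals that have degree two or divide $\mathfrak q$. In every case, at least $2^{k-1}$ ideals $\mathfrak u$ satisfy
$$\#\{\pi\equiv1\ (\mathrm{mod}\ F\mathfrak u):N\pi\in\mathcal P,\ N\pi\le x\}\gg\frac x{Q\log x}.$$

Let $U(\alpha)$ be the number of ideals $\mathfrak u$ dividing $\alpha$. Then $\sum_\pi U(\pi-1)\gg2^kx/(Q\log x)$, summed over all the elements $\pi$ just counted. Lattice counting gives
$$\sum_{0<N\alpha\le4x}U(\alpha)^2\ll\sum_{\mathfrak u,\mathfrak u'}\frac x{N(\mathfrak u\cap\mathfrak u')}=x\prod_{\ell\mid Q}\Big(\frac2\ell+\frac2{\ell^2}\Big)\ll\frac{2^kx\log x}Q.$$
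By Cauchy–Schwarz, there are $\gg2^kx/(Q(\log x)^3)$ distinct such $\pi$. Each reduces into $H$, so $N(\pi-1)$ is a group order. It is also one of the at most $4x/Q$ multiples of $Q$ up to $4x$. Hence some $n\le4x$ has
$$M(n)\gg2^k/(\log x)^3.$$
Choose $k$ maximal with $4Q^C\le X$. Since $\log Q\asymp k\log k$, we have $k\asymp\log X/\log\log X$. ∎
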